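\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\BCK}{\operatorname{BCK}}
\newcommand{\BoolBCK}{\operatorname{BoolBCK}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}

\title{Super-linear Non-Redundancy for the Catalan Predicate\\ via Iterated Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy (NRD) of a predicate is the largest number of clauses on $n$ variables such that each clause can be violated while all the others hold. Every predicate known to have linear NRD has a Mal'tsev embedding, and whether such an embedding is necessary is a central question in the area. The obstructions to an embedding are violated cancellation identities with $3,5,7,\dots$ terms. A violated three-term identity forces quadratic NRD. The five-term identities are captured by one predicate $\Cat_5\subseteq\{0,1,2\}^5$, which Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om [2026] single out as an essential open case. Only the trivial bound $\Omega(n)$ was known for it.

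We prove that $\NRD(\Cat_5,n)/n$ tends to infinity. More generally, a predicate of any arity over any finite domain that violates a five-term identity does not have linear NRD. The predicates $\BCK$ and $\BoolBCK$ are special cases. The result is sharp among six-tuple configurations: six tuples can cancel according to six different matchings, any five of which force super-linear NRD, while all six together give linear NRD. The instances are built by repeatedly gluing copies of a smaller instance, and we give a general criterion for this construction to remain non-redundant. Our bounds exceed $n$ by a very slowly growing factor, and identities with seven or more terms remain open.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem $\CSP(P)$ applies a fixed predicate $P\subseteq D^r$ to some $r$-tuples of variables. The instance is \emph{non-redundant} if deleting any one clause creates a new solution. We write $\NRD(P,n)$ for the largest number of clauses in such an instance on $n$ variables. For equality the non-redundant instances are the forests, which gives $n-1$. For the disjunction of two Boolean variables the complete graph is non-redundant, which gives $\Theta(n^2)$.

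Bessiere, Carbonnel and Katsirelos~\cite{BCK20} defined this quantity in their work on learning CSPs from queries. It has since been shown to determine, up to polylogarithmic factors, the size of CSP sparsifiers~\cite{BG25} and the space needed to decide satisfiability in a stream~\cite{SV26}. It is also closely related to kernelization~\cite{C22,CJP20,LW20}. The best case for all of these tasks is the subject of the following question.
\begin{center}
\emph{Which predicates have non-redundancy $O(n)$?}
\end{center}
We first recall what is known on each side.

\paragraph*{Predicates with Linear NRD}
A predicate has linear NRD if it is the restriction to $D$ of a system of linear equations, of a coset in a power of a finite group, or, most generally, of a finite relation with a Mal'tsev polymorphism~\cite{BCK20,CJP20,LW20}. Such \emph{Mal'tsev embeddings} account for every known linear bound; see~\cite{BGP26} for a recent account.

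Brakensiek et al.~\cite{BGJLW25} describe these embeddings through the \emph{Catalan identities}. Take tuples $t_1,\dots,t_m\in P$ with $m$ odd. In each coordinate, write down their $m$ entries in order and keep deleting two equal neighbours. Suppose that one entry survives in every coordinate, and let $t_0$ be the tuple of survivors. We say that $P$ \emph{satisfies the $m$-term identities} if $t_0\in P$ whenever this happens. A predicate has a Mal'tsev embedding, over a possibly infinite domain, exactly when it satisfies the identities for all odd $m$.

\paragraph*{Predicates with Super-linear NRD}
A violated three-term identity yields a copy of the binary disjunction inside $P$, and hence $\NRD(P,n)=\Omega(n^2)$~\cite{BCK20,C22,CJP20}. The next case has resisted all attempts. Its universal example is
\[
\Cat_5=\{01012,\ 11111,\ 12201,\ 22222,\ 20120\}.
\]
The five coordinates of these tuples realise the five ways in which five entries can cancel down to one, and the tuple of survivors is $00000\notin\Cat_5$. Two older examples also violate a five-term identity. One is $\BCK=\{111,222,012,120,201\}$, from~\cite{BCK20}. The other is $\BoolBCK\subseteq\{0,1\}^9$, the set of $3\times3$ permutation matrices other than the identity, which goes back to~\cite{CJP20}.

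Brakensiek et al.~\cite{BGJLW26} used gadget reductions and shrinking instances to prove bounds of the form $n^{1+c}$ for the non-trivial projections of $\BoolBCK$ and for some projections of $\Cat_5$. They left both predicates themselves open. They also observed that $\Cat_5$ is the harder of the two, since a lower bound for it transfers to $\BoolBCK$. The recent paper~\cite{BCG+26} proves $\NRD(\BCK,n)=O(n^{4/3})$ and $\NRD(\BoolBCK,n)=O(n^{3/2}\log^{5/2}n)$, and reports that nothing beyond $\Omega(n)$ is known from below.

\subsection{Our Contributions and Technical Overview}

We settle the five-term case of the question above. In this paper \emph{super-linear} means $\omega(n)$. This is weaker than the meaning in~\cite{BGJLW26}, where the word stands for $\Omega(n^{1+c})$. We write $\alpha(n)$ for the inverse Ackermann function.

\subsubsection{The five-term identities are necessary}

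\begin{theorem}\label{thm:cat5}
$\NRD(\Cat_5,n)=\omega(n\,\alpha(n))$. In particular, $\Cat_5$ does not have linear non-redundancy.
\end{theorem}

The proof makes no use of the domain or the arity.

\begin{theorem}\label{thm:five}
Let $P\subseteq D^r$ be any predicate over a finite domain. If $P$ violates a five-term identity, then $\NRD(P,n)=\omega(n\,\alpha(n))$.
\end{theorem}

The order of the tuples in the identity cannot be ignored. Suppose we only know that $t_0,t_2,t_4$ and $t_1,t_3,t_5$ have the same multiset of entries in each coordinate, as happens when $t_0=t_1-t_2+t_3-t_4+t_5$ holds formally. Each coordinate then pairs the even indices with the odd ones by one of six matchings. Five of these matchings are non-crossing, and they are the coordinates of $\Cat_5$. The sixth decides the outcome.

\begin{theorem}[Informal version of Theorem~\ref{thm:dichotomy}]\label{thm:dich-intro}
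Consider the configuration of six tuples that has one coordinate for each matching in a given set. Its conditional non-redundancy is linear if the set contains all six matchings, and super-linear otherwise.
\end{theorem}

The linear half is the Pauli group phenomenon discovered in~\cite{BGJLW25}. It shows that a proof of Theorem~\ref{thm:cat5} must use more than the linear dependence among the six tuples.

\subsubsection{Lower bounds via reflections}

The basic step is to take $d$ copies of an instance and identify the copies of each variable in some set $U$. This multiplies the degrees of those variables by $d$. To show that a clause $e$ is still needed, we keep its old witness on the copy that contains $e$. On the other copies we need a satisfying assignment that agrees with the witness on $U$.

We therefore maintain six assignments together. One is the witness, and the other five satisfy every clause. At each variable their six values are paired off by a non-crossing matching. If the same matching works at every variable of $U$, we choose one assignment from each pair, never the witness, and use it for both members of the pair on the other copies. We call this substitution a \emph{reflection}.

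The difficulty is that the matchings vary over $U$, and that they depend on $e$. One instance has to serve all its clauses at once, so the construction cannot sort the variables by their matchings. We instead glue the variables of $U$ one at a time. By the time a variable's turn comes it has many copies, and we glue those by a recursive call.

The recursion stops because of a combinatorial property of the five matchings. They can be put in a linear order, with suitable reflections, so that a reflection at either end of an interval moves every other matching of the interval to a matching away from that end. Thus each recursive call sees a shorter interval than its parent. After four levels a single matching is left, and the basic step applies.

\begin{theorem}[Informal version of Theorem~\ref{thm:lb}]\label{thm:lb-intro}
Let $t_0\notin P$ and $t_1,\dots,t_m\in P$. If the coordinate words of these tuples have finite \emph{reflection rank}, then $P$ has super-linear non-redundancy.
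\end{theorem}

\paragraph*{Comparison to Earlier Work}
The reductions of~\cite{BG25,BGJLW25,BGJLW26,C22,KPS25} transfer a polynomial lower bound from a known source, such as a complete hypergraph or a dense graph of large girth. Our instances are built directly. Gluing the copies of one variable at a time is the scheme of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}. Related ideas appear in Davis's reflection group trick~\cite{Dav83} and in Otto's finite groups without short coset cycles~\cite{Ott18}. What we add is the family of assignments carried through the gluing, the rank that bounds the depth of the recursion, and the ordering of the five matchings.

\paragraph*{The Road Ahead}
We do not obtain the full classification. It would need the analogue of Theorem~\ref{thm:five} for identities of every length. Theorem~\ref{thm:lb} applies to all lengths, but we do not know how to verify its hypothesis for the general seven-term identity. We also do not prove a bound of the form $n^{1+c}$.

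\subsection{Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:lb} defines reflection rank and proves Theorem~\ref{thm:lb-intro}. Section~\ref{sec:apps} bounds the rank for six tuples and derives Theorems~\ref{thm:cat5}, \ref{thm:five} and~\ref{thm:dich-intro}. Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:pauli} proves the linear bound for all six matchings.

\section{Preliminaries}\label{sec:prelims}

A \emph{predicate} is a set $P\subseteq D^r$, where $D$ is finite. An \emph{instance} is a pair $(V,E)$ with $E\subseteq V^r$. The elements of $V$ are \emph{variables} and those of $E$ are \emph{clauses}. For an assignment $\psi:V\to D$ and a clause $e$, we write $\psi(e)=(\psi(e_1),\dots,\psi(e_r))$.

\begin{definition}[\cite{BCK20,BG25}]
Let $P\subsetneq Q\subseteq D^r$. An instance $(V,E)$ is \emph{non-redundant for $P\mid Q$} if every $e\in E$ has a \emph{witness} $\psi_e:V\to D$ with $\psi_e(e)\in Q\setminus P$ and $\psi_e(e')\in P$ for all $e'\in E\setminus\{e\}$. The largest number of clauses in such an instance on $n$ variables is $\NRD(P\mid Q,n)$. We put $\NRD(P,n)=\NRD(P\mid D^r,n)$.
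\end{definition}

It follows from the definition that $\NRD(P,n)\ge\NRD(P\mid Q,n)$ for every $Q$.

\paragraph*{Words and reflections}
Let $\Lambda=\{0,1,\dots,m\}$, with $m\ge1$, be a set of \emph{positions}. A \emph{word} is a map $x:\Lambda\to D$, which we also write as $x_0x_1\cdots x_m$. Given tuples $t_0,\dots,t_m\in D^r$, their \emph{$i$th coordinate word} has the $i$th entry of $t_\ell$ in position $\ell$.

A \emph{reflection} is any map $\rho:\Lambda\to\Lambda\setminus\{0\}$. It acts on words by $x\mapsto x\circ\rho$. A composition of reflections is a reflection, and the identity $\id$ is not one. By a \emph{semigroup} we mean a set of reflections closed under composition. A set $\cW$ of words is \emph{invariant} under a semigroup $M$ if $x\circ\rho\in\cW$ for all $x\in\cW$ and $\rho\in M$.

\paragraph*{Matchings}
A word $x$ \emph{follows} a perfect matching $\mu$ of $\Lambda$ if $x_p=x_q$ for every pair $\{p,q\}\in\mu$. A word may follow several matchings. We abbreviate $\{p,q\}$ to $pq$. For $m=5$, the non-crossing perfect matchings are
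\begin{equation}\label{eq:matchings}
\begin{gathered}
\mu_1=\{01,25,34\},\qquad \mu_2=\{05,12,34\},\qquad \mu_3=\{03,12,45\},\\
\mu_4=\{01,23,45\},\qquad \mu_5=\{05,14,23\}.
\end{gathered}
\end{equation}
Each pairs even positions with odd ones. The only other matching that does so is $\{03,14,25\}$. The numbering in~\eqref{eq:matchings} is important in Section~\ref{sec:apps}.

\paragraph*{Growth rates}
Let $A(k)$ be the diagonal Ackermann function, and let $\alpha(n)$ be the largest $k$ with $A(k)\le n$. We use only the standard fact that $A$ eventually exceeds every primitive recursive function.

\section{NRD Lower Bounds from Reflections}\label{sec:lb}

In this section we prove the general lower bound. Its hypothesis is phrased in terms of the following rank.

\begin{definition}\label{def:rank}
Let $\cW$ be a set of words and let $M$ be a semigroup.
\begin{itemize}
\item The pair $(\cW,M)$ has \emph{rank at most $0$} if there is one $\rho\in M$ such that $x\circ\rho=x$ for all $x\in\cW$.
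\item It has \emph{rank at most $j+1$} if there are a semigroup $N\subseteq M$ and sets of words $\cW_1,\dots,\cW_s$ whose union contains $\cW$, such that each $\cW_c$ is invariant under $N$ and each $(\cW_c,N)$ has rank at most $j$.
\end{itemize}
We say that $\cW$ has \emph{finite reflection rank} if $(\cW,M)$ has rank at most $j$ for some $M$ and $j$.
\end{definition}

A bound on the rank remains valid when $M$ is enlarged or $\cW$ is replaced by a subset.

The next lemma is the construction. Think of $Y$ as indexing the copies of an instance, and of $U$ as the variables to be glued. The partition attached to $u\in U$ says which copies of $u$ are identified. The order of the quantifiers matters: $Y$ is fixed before the words and the distinguished copy are chosen.

\begin{lemma}\label{lem:glue}
Fix an integer $d\ge2$. For every $j\ge0$ and every nonempty finite set $U$, there is a nonempty finite set $Y$ together with, for each $u\in U$, a partition of $Y$ into \emph{$u$-blocks} of size $d$, such that the following holds.

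Let $(\cW,M)$ have rank at most $j$, let $x^u\in\cW$ for each $u\in U$, and let $y_0\in Y$. Then there is a family of maps $(\sigma_y:\Lambda\to\Lambda)_{y\in Y}$ such that
\begin{enumerate}
\item[(1)] $\sigma_{y_0}=\id$, and $\sigma_y\in M$ for all $y\neq y_0$;
\item[(2)] $x^u\circ\sigma_y=x^u\circ\sigma_{y'}$ whenever $y$ and $y'$ lie in the same $u$-block.
\end{enumerate}
For each fixed $j$, the size of $Y$ is a primitive recursive function of $d$ and $|U|$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all sets $U$ simultaneously.

For $j=0$, let $Y=\{1,\dots,d\}$, and let $Y$ itself be the only $u$-block for every $u$. Choose $\rho\in M$ that fixes all words of $\cW$. Put $\sigma_{y_0}=\id$ and $\sigma_y=\rho$ for $y\ne y_0$. Then $x^u\circ\sigma_y=x^u$ for all $u$ and $y$, so (1) and (2) hold.

Now assume the lemma for $j$, and let $U=\{u_1,\dots,u_k\}$.

\medskip\noindent\emph{The set $Y$.}
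We build sets $Y_0,\dots,Y_k$, where $Y_i$ carries the partitions for $u_1,\dots,u_i$. Let $Y_0$ be a single point. Given $Y_{i-1}$, apply the lemma for $j$ with $Y_{i-1}$ in the role of $U$. This gives a set $Z_i$ with a partition into $y$-blocks for each $y\in Y_{i-1}$. Put $Y_i=Y_{i-1}\times Z_i$, with the following blocks.
\begin{itemize}
\item For $h<i$, the $u_h$-blocks are the sets $B\times\{z\}$, where $B$ is a $u_h$-block of $Y_{i-1}$ and $z\in Z_i$.
\item The $u_i$-blocks are the sets $\{y\}\times C$, where $y\in Y_{i-1}$ and $C$ is a $y$-block of $Z_i$.
\end{itemize}
For each $h\le i$, the $u_h$-blocks partition $Y_i$ and have size $d$. Let $Y=Y_k$.

\medskip\noindent\emph{The maps $\sigma_y$.}
Let $(\cW,M)$ have rank at most $j+1$, with $N$ and $\cW_1,\dots,\cW_s$ as in Definition~\ref{def:rank}, and let words $x^u\in\cW$ be given. We prove the following claim by induction on $i$. For every choice of distinguished point in $Y_i$, there is a family indexed by $Y_i$ that satisfies (1) with $N$ in place of $M$, and satisfies (2) for $u_1,\dots,u_i$.

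For $i=0$, take the identity. For $i\ge1$, let $(y_0,z_0)\in Y_i$ be the distinguished point, and let $(\sigma_y)_{y\in Y_{i-1}}$ be the family already obtained for $y_0$. Choose $c$ with $x^{u_i}\in\cW_c$. Every $\sigma_y$ is the identity or lies in $N$, and $\cW_c$ is invariant under $N$. Therefore all the words
\[
w^y:=x^{u_i}\circ\sigma_y\qquad(y\in Y_{i-1})
\]
lie in the same set $\cW_c$. The pair $(\cW_c,N)$ has rank at most $j$, so we may apply the defining property of $Z_i$ to the words $w^y$ and the point $z_0$. We obtain maps $(\tau_z)_{z\in Z_i}$ with $\tau_{z_0}=\id$, with $\tau_z\in N$ for $z\ne z_0$, and with
\begin{equation}\label{eq:tau}
w^y\circ\tau_z=w^y\circ\tau_{z'}\quad\text{whenever $z$ and $z'$ lie in the same $y$-block.}
\end{equation}
Define
\[
\sigma_{(y,z)}:=\sigma_y\circ\tau_z .
\]

At $(y_0,z_0)$ this is the identity. At any other point, one factor lies in $N$ and the other lies in $N\cup\{\id\}$, so the composition lies in $N$. This proves (1).

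For (2), first let $h<i$, and let $(y,z)$ and $(y',z)$ share a $u_h$-block. Then $x^{u_h}\circ\sigma_y=x^{u_h}\circ\sigma_{y'}$, and composing both sides with $\tau_z$ gives the required equality. Next let $(y,z)$ and $(y,z')$ share a $u_i$-block. By~\eqref{eq:tau},
\[
x^{u_i}\circ\sigma_{(y,z)}=w^y\circ\tau_z=w^y\circ\tau_{z'}=x^{u_i}\circ\sigma_{(y,z')}.
\]
This proves the claim. Since $N\subseteq M$, the case $i=k$ gives (1) and (2) for $j+1$.

\medskip\noindent\emph{The size of $Y$.}
Let $s_j(d,k)$ be the size of $Y$ when $|U|=k$. Then $s_0(d,k)=d$. Also $s_{j+1}(d,k)=a_k$, where $a_0=1$ and $a_i=a_{i-1}\cdot s_j(d,a_{i-1})$. Hence each $s_j$ is primitive recursive.
\end{proof}

We apply the lemma to the $r$ variables of a single clause.

\begin{theorem}\label{thm:lb}
Let $P\subseteq D^r$, let $t_1,\dots,t_m\in P$, and let $t_0\in D^r\setminus P$. Suppose that the set of coordinate words of $t_0,\dots,t_m$ has finite reflection rank. Then for every $d\ge2$ there is an instance that is non-redundant for $P\mid P\cup\{t_0\}$ and in which every variable lies in exactly $d$ clauses. Moreover,
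\[
\NRD(P,n)\ \ge\ \NRD(P\mid P\cup\{t_0\},n)\ =\ \omega(n\,\alpha(n)).
\]
\end{theorem}

\begin{proof}
Let $x^1,\dots,x^r$ be the coordinate words, and let $(\{x^1,\dots,x^r\},M)$ have rank at most $j$. Take the set $Y$ that Lemma~\ref{lem:glue} gives for $d$, $j$ and $U=\{1,\dots,r\}$. The variables of our instance are the pairs $(i,B)$, where $B$ is an $i$-block of $Y$. For each $y\in Y$ there is a clause
\[
e_y=\bigl((1,B_1(y)),\dots,(r,B_r(y))\bigr),
\]
where $B_i(y)$ is the $i$-block containing $y$.

Fix $y_0\in Y$, and take the family $(\sigma_y)$ from the lemma. Define an assignment by
\[
\psi(i,B):=x^i(\sigma_y(0))\qquad\text{for any }y\in B.
\]
By property (2), this does not depend on the choice of $y$. It gives $\psi(e_y)=t_{\sigma_y(0)}$ for every $y\in Y$. For $y=y_0$ this tuple is $t_0$. For $y\neq y_0$ the map $\sigma_y$ is a reflection, so $\sigma_y(0)\neq0$ and $\psi(e_y)\in P$. In particular $e_y\ne e_{y_0}$ for $y\ne y_0$. As $y_0$ was arbitrary, the clauses are distinct and each has a witness. The instance has $|Y|$ clauses and $n_d:=r|Y|/d$ variables, each lying in $d$ clauses.

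For $n\ge n_d$, take $\lfloor n/n_d\rfloor$ disjoint copies of this instance and add isolated variables to reach $n$. A witness on one copy extends to the others by giving each variable $(i,B)$ the $i$th entry of $t_1$. Hence
\begin{equation}\label{eq:density}
\NRD(P\mid P\cup\{t_0\},n)\ \ge\ \Bigl\lfloor\frac{n}{n_d}\Bigr\rfloor\,|Y|\ \ge\ \frac{dn}{2r}\qquad\text{for all }n\ge n_d .
\end{equation}

Finally, fix an integer $C\ge2$. The function $k\mapsto n_{Ck}$ is primitive recursive, so $n_{Ck}\le A(k)$ for all large $k$. For large $n$ we therefore have $n_{C\alpha(n)}\le A(\alpha(n))\le n$. Taking $d=C\alpha(n)$ in~\eqref{eq:density} gives the lower bound $Cn\alpha(n)/(2r)$. Since $C$ was arbitrary, the theorem follows.
\end{proof}

\section{Applications}\label{sec:apps}

To use Theorem~\ref{thm:lb} we need a way to bound the rank. We give a sufficient condition and then check it for the matchings in~\eqref{eq:matchings}.

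\subsection{Finite Rank via Ladders}

\begin{definition}\label{def:ladder}
A \emph{ladder} of length $k\ge2$ consists of sets of words $\cT_1,\dots,\cT_k$, reflections $\rho_a^+$ for $1\le a<k$, and reflections $\rho_a^-$ for $1<a\le k$, with the following properties.
\begin{enumerate}
\item[(L1)] If $\rho$ is $\rho_a^+$ or $\rho_a^-$, then $x\circ\rho\in\cT_a$ for every word $x$, and $x\circ\rho=x$ for every $x\in\cT_a$.
\item[(L2)] If $x\in\cT_b$ and $b>a$, then $x\circ\rho_a^+\in\cT_c$ for some $c$ with $a<c\le b$.
\item[(L3)] If $x\in\cT_b$ and $b<a$, then $x\circ\rho_a^-\in\cT_c$ for some $c$ with $b\le c<a$.
\end{enumerate}
\end{definition}

The sets $\cT_a$ are allowed to overlap. Indeed, the word $x\circ\rho_a^+$ in (L2) lies in both $\cT_a$ and $\cT_c$.

\begin{lemma}\label{lem:ladder}
For a ladder of length $k$, there is a semigroup $M$ such that $(\cT_1\cup\dots\cup\cT_k,M)$ has rank at most $k-1$.
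\end{lemma}

\begin{proof}
Write $\cT[a,b]=\cT_a\cup\dots\cup\cT_b$. For $a<b$, let $M[a,b]$ be the semigroup generated by the maps $\rho_c^+$ with $a\le c<b$ and the maps $\rho_c^-$ with $a<c\le b$. We show by induction on $b-a$ that $(\cT[a,b],M[a,b])$ has rank at most $b-a$. In Definition~\ref{def:rank} we take $N=M[a,b]$ and the two sets $\cT[a,b-1]$ and $\cT[a+1,b]$.

First we check that both sets are invariant. Consider a generator $\rho_c^+$, where $a\le c<b$. By (L1) it maps every word into $\cT_c$, so it preserves $\cT[a,b-1]$. For the same reason it preserves $\cT[a+1,b]$ when $c>a$. When $c=a$, it preserves $\cT[a+1,b]$ by (L2). The generators $\rho_c^-$ are handled symmetrically, using (L3) when $c=b$.

Next we check that both sets have rank at most $b-a-1$ with respect to $M[a,b]$. If $b=a+1$, the sets are $\cT_a$ and $\cT_b$. By (L1), the map $\rho_a^+$ fixes every word of the first and $\rho_b^-$ fixes every word of the second. If $b>a+1$, we use the induction hypothesis, together with the fact that $M[a,b]$ contains $M[a,b-1]$ and $M[a+1,b]$.

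Taking $a=1$ and $b=k$ completes the proof.
\end{proof}

\begin{remark}
The three-term identity gives the simplest ladder. Let $\cT_1$ and $\cT_2$ be the words that follow $\{01,23\}$ and $\{03,12\}$, respectively. Define $x\circ\rho_1^+=x_1x_1x_2x_2$ and $x\circ\rho_2^-=x_3x_2x_2x_3$. Each of these reflections turns a word of the other set into a constant word, and a constant word lies in both sets.
\end{remark}

\begin{lemma}\label{lem:hexagon}
Let $\Lambda=\{0,\dots,5\}$, and let $\cT_a$ be the set of words that follow the matching $\mu_a$ of~\eqref{eq:matchings}. Then $\cT_1,\dots,\cT_5$ are the sets of a ladder.
\end{lemma}

\begin{proof}
The second column of Table~\ref{tab:ladder} defines the eight reflections. Each map $\rho_a^{\pm}$ sends both positions of every pair of $\mu_a$ to one nonzero position of that pair. So it is a reflection and satisfies (L1).

The other columns verify (L2) and (L3). Suppose that $x\in\cT_b$, with $b$ as in the third column. The equality in the fourth column holds because its two positions form a pair of $\mu_b$. Under this equality $x\circ\rho$ has the form shown in the fifth column, where $p$ and $q$ are letters that may coincide. A word of that form follows $\mu_c$, with $c$ as in the last column. In the upper half of the table every $b>a$ occurs, and $a<c\le b$. In the lower half every $b<a$ occurs, and $b\le c<a$.
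\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
$\rho$ & $x\circ\rho$ & $b$ & equality in $x$ & form of $x\circ\rho$ & $c$\\\hline
$\rho_1^+$ & $x_1x_1x_2x_3x_3x_2$ & $2,3$ & $x_1=x_2$ & $p\,p\,p\,q\,q\,p$ & $2$\\
           &                      & $4,5$ & $x_2=x_3$ & $p\,p\,q\,q\,q\,q$ & $4$\\
$\rho_2^+$ & $x_5x_1x_1x_4x_4x_5$ & $3,4$ & $x_4=x_5$ & $p\,q\,q\,p\,p\,p$ & $3$\\
           &                      & $5$   & $x_1=x_4$ & $p\,q\,q\,q\,q\,p$ & $5$\\
$\rho_3^+$ & $x_3x_2x_2x_3x_4x_4$ & $4,5$ & $x_2=x_3$ & $p\,p\,p\,p\,q\,q$ & $4$\\
$\rho_4^+$ & $x_1x_1x_2x_2x_4x_4$ & $5$   & $x_1=x_4$ & $p\,p\,q\,q\,p\,p$ & $5$\\\hline
$\rho_5^-$ & $x_5x_4x_3x_3x_4x_5$ & $4,3$ & $x_4=x_5$ & $p\,p\,q\,q\,p\,p$ & $4$\\
           &                      & $2,1$ & $x_3=x_4$ & $p\,q\,q\,q\,q\,p$ & $2$\\
$\rho_4^-$ & $x_1x_1x_2x_2x_5x_5$ & $3,2$ & $x_1=x_2$ & $p\,p\,p\,p\,q\,q$ & $3$\\
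           &                      & $1$   & $x_2=x_5$ & $p\,p\,q\,q\,q\,q$ & $1$\\
$\rho_3^-$ & $x_3x_2x_2x_3x_4x_4$ & $2,1$ & $x_3=x_4$ & $p\,q\,q\,p\,p\,p$ & $2$\\
$\rho_2^-$ & $x_5x_2x_2x_3x_3x_5$ & $1$   & $x_2=x_5$ & $p\,p\,p\,q\,q\,p$ & $1$
\end{tabular}
\caption{A ladder on the five non-crossing matchings of six positions.}
\label{tab:ladder}
\end{table}

\subsection{Lower Bounds for Five-Term Identities}

Combining Lemmas~\ref{lem:ladder} and~\ref{lem:hexagon} with Theorem~\ref{thm:lb} gives the following.

\begin{theorem}\label{thm:noncrossing}
Let $P\subseteq D^r$, let $t_1,\dots,t_5\in P$, and let $t_0\in D^r\setminus P$. If every coordinate word of $t_0,\dots,t_5$ follows one of $\mu_1,\dots,\mu_5$, then
\[
\NRD(P,n)\ \ge\ \NRD(P\mid P\cup\{t_0\},n)\ =\ \omega(n\,\alpha(n)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $t_1,\dots,t_5\in P$ cancel to $t_0\notin P$, and fix a coordinate. Pair the positions that are deleted together, and pair the surviving position with $0$. The coordinate word follows this matching. When a pair is deleted, all positions between its two members have already been deleted, so the matching is non-crossing. It is therefore one of $\mu_1,\dots,\mu_5$, and Theorem~\ref{thm:noncrossing} applies.
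\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat5}]
Let $t_0,\dots,t_5$ be $00000$, $01012$, $11111$, $12201$, $22222$, $20120$. The coordinate words are
\[
001122,\qquad 011220,\qquad 001221,\qquad 011022,\qquad 021120 .
\]
They follow $\mu_4$, $\mu_2$, $\mu_1$, $\mu_3$ and $\mu_5$, respectively. Now apply Theorem~\ref{thm:noncrossing}.
\end{proof}

The two older examples need only three of the five matchings.

\begin{corollary}
Both $\NRD(\BCK,n)$ and $\NRD(\BoolBCK,n)$ are $\omega(n\,\alpha(n))$.
\end{corollary}

\begin{proof}
For $\BCK$, let $t_0,\dots,t_5$ be $000$, $012$, $111$, $201$, $222$, $120$. The coordinate words are $001221$, $011022$ and $021120$, which follow $\mu_1$, $\mu_3$ and $\mu_5$.

For $\BoolBCK$, let $t_0$ be the identity matrix, let $t_2,t_4$ be the matrices of the two $3$-cycles, and let $t_1,t_3,t_5$ be those of the transpositions. Each matrix entry equals $1$ for exactly one even and one odd permutation. So each coordinate word is the indicator of a pair consisting of an even and an odd position. Every such pair belongs to $\mu_1$, $\mu_3$ or $\mu_5$, and the indicator of a pair follows any matching that contains it.

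In both cases Theorem~\ref{thm:noncrossing} applies.
\end{proof}

\subsection{A Dichotomy for Six Tuples}

Let $\Pi$ be a nonempty set of perfect matchings between $\{0,2,4\}$ and $\{1,3,5\}$. For $\ell\in\{0,\dots,5\}$, define $t_\ell\in\{0,2,4\}^{\Pi}$ by letting $t_\ell(\mu)$ be the even member of the pair of $\mu$ that contains $\ell$. Put
\[
P_\Pi=\{t_1,\dots,t_5\}\qquad\text{and}\qquad Q_\Pi=P_\Pi\cup\{t_0\}.
\]
We have $t_0\notin P_\Pi$ unless all the matchings in $\Pi$ give $0$ the same partner.

\begin{theorem}\label{thm:dichotomy}
Suppose that $t_0\notin P_\Pi$. If $|\Pi|\le5$, then $\NRD(P_\Pi\mid Q_\Pi,n)=\omega(n\,\alpha(n))$. If $|\Pi|=6$, then $\NRD(P_\Pi\mid Q_\Pi,n)\le4n$.
\end{theorem}

\begin{proof}
Suppose that some matching is missing from $\Pi$. Permuting the three odd positions only reorders the tuples of $P_\Pi$, and these permutations act transitively on the six matchings. So we may assume that $\{03,14,25\}$ is missing. Then $\Pi\subseteq\{\mu_1,\dots,\mu_5\}$. The coordinate word indexed by $\mu$ follows $\mu$, so Theorem~\ref{thm:noncrossing} applies. The case $|\Pi|=6$ is Proposition~\ref{prop:pauli}.
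\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that a predicate with linear non-redundancy satisfies all five-term Catalan identities, whatever its arity and domain. The proof has two parts: a gluing construction that does not depend on the predicate, and a finite condition on words that can be checked by hand.

The main remaining question is whether the longer identities are also necessary. By Theorem~\ref{thm:lb}, it would suffice to prove the following. Whenever $P$ violates an identity, there are tuples $t_0\notin P$ and $t_1,\dots,t_m\in P$ whose coordinate words have finite reflection rank. The list may be much longer than the violated identity and may repeat tuples. For a given list, finiteness of the rank is a question about finitely many words and maps, so a computer search for seven terms is a natural next step.

A second question is the true order of $\NRD(\Cat_5,n)$. Our recursion has depth four, so the factor it gains over $n$ is tiny. We have no reason to believe that this factor is optimal.

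\appendix

\section{All Six Matchings Give Linear Non-redundancy}\label{app:pauli}

The idea of embedding an arity-six predicate over three letters into the Pauli group is due to Brakensiek et al.~\cite{BGJLW25}. The sign computation is of the kind used by Mermin~\cite{Mer90}. We include the argument in our notation so that the proof of Theorem~\ref{thm:dichotomy} is complete.

\begin{proposition}\label{prop:pauli}
If $\Pi$ contains all six matchings, then $\NRD(P_\Pi\mid Q_\Pi,n)\le4n$.
\end{proposition}

\begin{proof}
Let $G$ be the group of order $16$ generated by the Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$. These matrices square to $I$, anticommute in pairs, and satisfy $\mathsf{XYZ}=iI$. Identify the letters $0,2,4$ with $\mathsf X,\mathsf Y,\mathsf Z$, so that each $t_\ell$ is an element of $G^6$. Let $H\le G^6$ be the subgroup generated by $t_1,\dots,t_5$. We first show that $t_0\notin H$.

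Let $\theta$ be the homomorphism that sends an element of $G^6$ to the tensor product of its entries, and put $T_\ell=\theta(t_\ell)$. Each $T_\ell$ squares to the identity. Two of the tuples differ in six coordinates if their indices have the same parity, and in four coordinates otherwise. Both numbers are even, so the $T_\ell$ commute.

We have $T_0T_2T_4=i^6I=-I$. The entries of $t_1t_3t_5$ are the products of $\mathsf X,\mathsf Y,\mathsf Z$ in all six orders. Three of them equal $iI$ and three equal $-iI$, so $T_1T_3T_5=I$. It follows that every element of $\theta(H)$ is a product $ST$ with
\[
S\in\{I,T_1,T_3,T_5\}\qquad\text{and}\qquad T\in\{I,T_2,T_4,-T_0\}.
\]
Suppose that $ST=T_0$. If $S=I$, then $T=T_0$, which is not in the list. Otherwise $S=T_0T$ is a scalar multiple of $I$, $\mathsf X^{\otimes6}$, $\mathsf Y^{\otimes6}$ or $\mathsf Z^{\otimes6}$. This is impossible, because each of $t_1,t_3,t_5$ contains all three letters and distinct tensor products of Pauli matrices are not proportional. Hence $t_0\notin H$.

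Now take a non-redundant instance with $n$ variables, clauses $e_1,\dots,e_k$ and witnesses $\psi_1,\dots,\psi_k$. Regard the witnesses as elements of $G^n$. Evaluation at the clause $e_h$ is a homomorphism $G^n\to G^6$. It maps $\psi_1,\dots,\psi_{h-1}$ into $H$ and maps $\psi_h$ to $t_0$. So $\psi_h$ is not in the subgroup generated by the earlier witnesses, and adding it at least doubles the order of that subgroup. Therefore $2^k\le16^n$, which gives $k\le4n$.
\end{proof}

\end{document}
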